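\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\scR}{\mathscr{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\lC}{\underline{C}}
\newcommand{\uC}{\bar{C}}
\newcommand{\talk}{\rightsquigarrow}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Anc}{Anc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{Necessary and Sufficient Conditions for Equivalence in Networks with Adversarial State}
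\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly when an arbitrarily varying channel (AVC) inside a network can be exchanged for a noiseless bit-pipe of positive rate with no change in the capacity region. Kosut and Kliewer gave a sufficient condition. We show that an AVC of positive random coding capacity can be exchanged if and only if its terminals are not separated by a \emph{symmetrizable cut}, a single-letter property decided by finitely many linear programs. The rest of the network may be any finite multi-terminal channel, with compound and arbitrarily varying state present together. The main step is a characterization of the node pairs that can communicate at positive rate in such a network. It implies that symmetrizability never prevents two-way communication. For networks of independent point-to-point channels the condition becomes a graph search, and we find the equivalent rate of every channel that has a positive one. In particular, every strongly connected network of AVCs with positive random coding capacities is equivalent to a network of bit-pipes, even if each AVC alone has capacity zero.
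\end{abstract}

\section{Introduction}

An adversary who can imitate a legitimate transmitter may do far more damage than one who only adds noise. The arbitrarily varying channel (AVC) \cite{BBT60} makes this precise. If its terminals share randomness, they can achieve the random coding capacity $C_r$. If not, the capacity is $C_r$ or zero \cite{Ahl78}, and it is zero exactly when the channel is symmetrizable \cite{Eri85,CN88}. Inside a network, other nodes and channels may help the receiver tell the transmitter from the imitation. We ask when this help suffices.

Koetter, Effros, and M\'edard \cite{KEM11} proved that an ordinary point-to-point channel in a network is equivalent to a bit-pipe of the same capacity. Kosut and Kliewer \cite{KK} took up the question for compound channels (CCs) and, separately, for AVCs. They proved that an AVC is equivalent to a bit-pipe of rate $C_r$ if some node can send at positive rate to both of its terminals \cite[Theorem~19]{KK}. This hypothesis refers to the unknown capacity region. Their single-letter test for it \cite[Theorem~11 and Corollary~20]{KK} chains non-symmetrizable channels together, and is only sufficient.

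Exact positive rate conditions are known for several single-receiver models: the arbitrarily varying multiple-access channel \cite{Gub90,AC99}, the AVC with correlated sources \cite{AC97}, the compound AVC \cite{CSBDP21}, and the Byzantine multiple-access channel \cite{SBDP22}, surveyed in \cite{CDS26}. For the arbitrarily varying relay channel with deterministic codes, \cite{PS18} gives separate sufficient and necessary conditions. Networks of point-to-point links in which the adversary selects the links to attack are treated in \cite{KK16}, which gives conditions for full connectivity and describes the capacity region of fully connected networks, and in \cite{TJBK16}. Reliable transmission over noiseless directed graphs with Byzantine nodes is characterized in \cite{SR06}. We know of no earlier exact condition for a pair of nodes in a general noisy network.

In the following we give such a condition in the coding model of \cite{KK}, with both kinds of state allowed at once. Node $u$ can send to node $v$ if and only if no symmetrizable cut separates them (Theorem~\ref{thm:positive}). Across such a cut, the adversary disconnects some nodes and runs a counterfeit copy of others. This yields a necessary and sufficient condition for an AVC to have an equivalent bit-pipe of positive rate (Theorem~\ref{thm:equiv} and Corollary~\ref{cor:avc}). Equivalence turns out to be more common than the test of \cite{KK} indicates. Two symmetrizable AVCs pointing in opposite directions activate each other. Equivalence can also hold with no feedback, no parallel path, and no other node able to send to the transmitter.

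The converse combines the attack of \cite{Eri85} with the simulation of network copies familiar from distributed computing \cite{FLM86}. Achievability is harder, because a relay may be unable to decode anything and the adversary may change its attack over time. We let every node repeatedly transmit its whole history, marked by a private random key. The destination works backward through these histories, extracting short lists from large Fourier coefficients, as in the decoding of the long code \cite{Has01}. Resolving a list with a short secret is an idea found in \cite{Lan04}. As in \cite{CN88}, we finish by showing that two explanations of one observation produce an approximate symmetrization.

Sec.~\ref{sec:model} defines the model. Secs.~\ref{sec:random} and~\ref{sec:stack} adapt two known tools, elimination of shared randomness and stacking. Sec.~\ref{sec:positive} proves the positive rate conditions, and Sec.~\ref{sec:equiv} the equivalence results. Examples appear in Sec.~\ref{sec:examples}, and Sec.~\ref{sec:conclusion} concludes.

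\section{Model}\label{sec:model}

A network $\calN$ has nodes $\calV=[m]=\{1,\ldots,m\}$ and a memoryless law
\[
p_\theta(y|x,s),\qquad x\in\calX=\prod_{i\in\calV}\calX_i,\quad y\in\calY=\prod_{i\in\calV}\calY_i,\quad \theta\in\Theta,\quad s\in\calS .
\]
All sets are finite. For $A\subseteq\calV$ we write $x_A=(x_i:i\in A)$, and $p_\theta(y_A|x,s)$ for the marginal law. The adversary knows the code and observes nothing else. It selects one $\theta$ for the whole block and any sequence $s^n\in\calS^n$. The AVC model of \cite{KK} is the case $|\Theta|=1$, and the CC model is the case $|\calS|=1$.

For each node $u$ and nonempty $U\subseteq\calV\setminus\{u\}$ there is an independent uniform message from $u$ to $U$. In a \emph{solution}, each node computes its inputs and its message estimates from its earlier outputs, its own messages, and unlimited private randomness. No randomness is shared. The capacity region $\scR(\calN)$ is the closure of the set of rate vectors for which the average error probability, maximized over $(\theta,s^n)$, can be made to vanish. By averaging, an error bound also holds for random states that are independent of the messages, the private randomness, and the noise. We write $u\talk v$ if $u=v$, or if some vector in $\scR(\calN)$ gives positive rate to a message from $u$ to a set containing $v$.

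A \emph{link} is a point-to-point channel between distinct nodes that forms an independent factor of the network law. It has its own components of $x$, $y$, $\theta$, and $s$, and its states can be chosen independently of all others. We study a link $\calC$ from node 1 to node 2, with law $w_\theta(y|x,s)$. The other factor, called the \emph{remainder}, is arbitrary. In formulas about a single link, all variables and alphabets are those of the link. Let $\calW_\theta$ be the convex hull of $\{w_\theta(\cdot|\cdot,s)\}_s$, let $\calW=\bigcup_\theta\calW_\theta$, and define
\begin{equation}\label{eq:capacities}
\lC=\max_P\min_{W\in\calW}I(P,W),\qquad
\uC=\min_\theta\max_P\min_{W\in\calW_\theta}I(P,W).
\end{equation}
By the minimax theorem, $\uC$ is the least capacity of a channel in $\calW$. For an AVC, $\lC=\uC=C_r$. The link is \emph{dead} if some $W\in\calW$ has output independent of its input, and \emph{live} otherwise. By compactness, it is live if and only if $\lC>0$.

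Let $\calN^R$ be the network with a bit-pipe of rate $R$ in place of $\calC$. In a solution of length $n$, the pipe carries at most $nR$ bits without error, on a schedule fixed by the solution. Padding with idle time shows that
\begin{equation}\label{eq:continuity}
(R/R')\,\scR(\calN^{R'})\subseteq\scR(\calN^R)\subseteq\scR(\calN^{R'})\qquad\text{for }0<R<R'.
\end{equation}
The link is \emph{equivalent} to the pipe if $\scR(\calN)=\scR(\calN^R)$. A dead link is equivalent to the pipe of rate zero, since its receiver can generate the output of the useless channel $W$ by itself. Lemmas~\ref{lem:bit}--\ref{lem:stack}, \ref{lem:lower}, and~\ref{lem:upper} allow the network to contain further bit-pipes, which count as live links.

\section{Shared Randomness Lemma}\label{sec:random}

We first reduce positive rate to the transmission of one bit.

\begin{lemma}\label{lem:bit}
For $u\ne v$, we have $u\talk v$ if and only if some solution conveys a bit from $u$ to $v$ with error probability at most $1/10$, for both values of the bit and all states. In that case $O(k)$ channel uses convey $k$ bits with maximal error probability tending to zero.
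\end{lemma}
\begin{IEEEproof}
If $u\talk v$, take a solution with error at most $1/30$ in which the relevant message has at least two values. Split these values into two parts, each holding at least a third of them. Node $u$ sends a uniform element of the part named by the bit, and all other messages are generated privately.

Conversely, repeat the one-bit solution with fresh private randomness. Given the states and the transmitted bits, the errors are independent and have probability at most $1/10$. A binary code of positive rate and relative distance $1/3$ corrects them with probability tending to one.
\end{IEEEproof}

The next lemma is \cite[Lemma~4]{KK} with a compound state added. It uses the elimination technique of \cite{Ahl78}.

\begin{lemma}\label{lem:shared}
The capacity region is unchanged if, for each $u$, an independent random variable $Q_u$, hidden from the adversary, is given to all nodes $v$ with $u\talk v$.
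\end{lemma}
\begin{IEEEproof}
Take a solution of length $n$ that uses these variables. Draw $n^2$ independent samples of $Q_1$, and replace $Q_1$ by a uniform choice among them. For fixed $(\theta,s^n)$, Hoeffding's inequality shows that the error grows by more than $n^{-1/4}$ with probability at most $\exp(-2n^{3/2})$. There are only $|\Theta||\calS|^n$ states, so for large $n$ one list of samples works for all of them. Fix it, and treat $Q_2,\ldots,Q_m$ in turn in the same way. Each node $u$ now picks its index privately and sends it to every $v$ with $u\talk v$. By Lemma~\ref{lem:bit}, a preamble of length $o(n)$ suffices.
\end{IEEEproof}

\section{Stacked Networks}\label{sec:stack}

We use the stacking method of \cite{KEM11}. Our layers start at staggered times, so that a few failures of the link affect only a small fraction of them.

Let $\calN'$ and $\calN''$ have the same remainder, and let the link of $\calN'$ be a bit-pipe of rate $R$ or a discrete memoryless channel (DMC). A \emph{batch} of size $k$ consists of at most $kR$ bits in the first case, and at most $k$ channel uses in the second. We say that $\calN''$ \emph{emulates} this link if there is a constant $c$ such that the following holds for every fixed $H$ as $k\to\infty$. Given shared randomness, nodes 1 and 2 of $\calN''$ can deliver $H$ successive batches, each in $k$ uses of their link followed by $o(k)$ uses of the whole network. Moreover, under a coupling with the link of $\calN'$, at most $c$ batches have a different output, except with probability $o(1)$. This must hold uniformly over the states and over adaptively chosen inputs.

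\begin{lemma}\label{lem:stack}
If $1\talk2$ in $\calN''$ and $\calN''$ emulates the link of $\calN'$, then $\scR(\calN')\subseteq\scR(\calN'')$.
\end{lemma}
\begin{IEEEproof}
First, $u\talk v$ in $\calN'$ implies $u\talk v$ in $\calN''$. Indeed, take a one-bit solution for $\calN'$ with error below $1/20$. After each time step, let node 1 send its link input to node 2 with sufficiently small error, and let node 2 apply the link law privately. Then use Lemma~\ref{lem:bit}. By Lemma~\ref{lem:shared}, we may therefore assume that in $\calN''$ randomness is shared by nodes 1 and 2, and by the source and destinations of each message that has positive rate in $\calN'$.

Take a solution for $\calN'$ with length $n$ and error at most $\lambda>0$. We run $NL$ layers, each a copy of this solution, in $H=L+n-1$ steps. In each of the first $L$ steps $N$ layers start, and in every step each active layer advances by one time unit. A step takes $k=nN$ uses of the remainder, assigned to the layers in advance. Its link traffic is known to node 1 when the step begins. This traffic is one batch of size $k$, because at most $N$ layers are at each of the $n$ time indices. We deliver it by emulation.

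For a message with $M$ values per layer, use an outer code of length $NL$ and distance greater than $6\lambda NL$. The Gilbert--Varshamov bound provides one with at least $2^{-NL}M^{(1-6\lambda)NL}$ words. Add an independent shared uniform mask, modulo $M$, to each code symbol. The layers then carry independent uniform messages.

With the true link and fixed states, the layers would fail independently, each with probability at most $\lambda$. Thus at most $2\lambda NL$ of them fail, with probability tending to one as $N\to\infty$. Faulty batches affect at most $cnN$ further layers, which is at most $\lambda NL$ when $L\ge cn/\lambda$. The outer codes correct all of these errors. A message of rate $\rho$ in the original solution attains, as $N\to\infty$, rate at least
\[
\frac{L}{L+n-1}\Big((1-6\lambda)\rho-\frac1n\Big).
\]
Let $L\to\infty$, and then $n\to\infty$ and $\lambda\to0$.
\end{IEEEproof}

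\section{Positive Rate Conditions}\label{sec:positive}

\subsection{Positive Rate for General Networks}

A set $A\subseteq\calV$ \emph{separates $u$ from $v$} if $v\in A$ and $u\notin A$.

\begin{definition}\label{def:sym}
A set $A\subseteq\calV$ is a \emph{symmetrizable cut} if there are sets $B_0,B_1\subseteq\calV\setminus A$, states $\theta_0,\theta_1\in\Theta$, and conditional distributions $\sigma_0,\sigma_1$ such that
\begin{equation}\label{eq:sym}
\sum_s p_{\theta_0}(y_{A\cup B_0}|x,s)\,\sigma_0(s,y'_{B_1}|x'_{B_1})
=\sum_s p_{\theta_1}(y'_{A\cup B_1}|x',s)\,\sigma_1(s,y_{B_0}|x_{B_0})
\end{equation}
for all $x,x'\in\calX$ and $y,y'\in\calY$ with $x_A=x'_A$ and $y_A=y'_A$.
\end{definition}

On the left of \eqref{eq:sym}, the adversary runs a counterfeit copy of $B_1$, and generates the outputs of that copy along with the state. On the right it counterfeits $B_0$. The two sets may overlap or be empty. Once the sets and $\theta_0,\theta_1$ are fixed, \eqref{eq:sym} is a linear feasibility problem in $(\sigma_0,\sigma_1)$.

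For a single link, with $A=\{2\}$ and $B_0=B_1=\{1\}$, the condition reads
\begin{equation}\label{eq:linksym}
\sum_s w_{\theta_0}(y|x,s)\,\sigma_0(s|x')=\sum_s w_{\theta_1}(y|x',s)\,\sigma_1(s|x).
\end{equation}
We call a link \emph{symmetrizable} if \eqref{eq:linksym} has a solution. This is the condition of \cite{CSBDP21}. For an AVC, averaging $\sigma_0$ and $\sigma_1$ reduces it to that of \cite{Eri85,CN88}.

\begin{theorem}\label{thm:positive}
In any network, $u\talk v$ if and only if no symmetrizable cut separates $u$ from $v$.
\end{theorem}

The case $u=v$ is trivial. For $u\ne v$, the theorem follows from Lemma~\ref{lem:bit} and the next two lemmas.

\begin{lemma}\label{lem:converse}
If a symmetrizable cut separates $u$ from $v$, then every solution that sends a bit from $u$ to $v$ has error probability at least $1/2$ for some value of the bit and some states.
\end{lemma}
\begin{IEEEproof}
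Consider two experiments, indexed by $b\in\{0,1\}$. In experiment $b$, the bit is $b$ and the compound state is $\theta_b$. The adversary simulates the encoders of $B_{1-b}$ with fresh randomness, giving the bit $1-b$ to the simulated $u$ if there is one. At each time it applies $\sigma_b$ to the simulated inputs to obtain the state and the simulated outputs. It uses nothing from the real network, so this is an admissible random state sequence.

The left side of \eqref{eq:sym} does not involve $x'$ outside $A\cup B_1$, and the right side does not involve $x$ outside $A\cup B_0$. Both therefore equal one kernel
\[
\Phi(y_A,y_{B_0},y'_{B_1}\,|\,x_A,x_{B_0},x'_{B_1}).
\]
In either experiment, consider the nodes of $A$, the copy of $B_0$ that runs with bit 0, and the copy of $B_1$ that runs with bit 1. Given the entire past, their next outputs are drawn from $\Phi$ applied to their own inputs. By induction on time, their private randomness and outputs have the same joint law in the two experiments. Since $v\in A$, the two error probabilities sum to at least one.
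\end{IEEEproof}

\begin{lemma}\label{lem:achieve}
If no symmetrizable cut separates $u$ from $v$, then some solution sends a bit from $u$ to $v$ with error probability at most $1/10$, for both values of the bit and all states.
\end{lemma}
\begin{IEEEproof}
There are finitely many choices of $(A,B_0,B_1,\theta_0,\theta_1)$, and the kernels range over compact sets. Hence there is $\gamma>0$ such that, for every choice in which $A$ separates $u$ from $v$, the two sides of \eqref{eq:sym} differ by at least $\gamma$ at some argument. Set
\[
a=|\calX|,\qquad \eps=\frac{\gamma}{5a^2},\qquad \eta=\frac{\eps}{2a|\calS|},\qquad T=2m-1 .
\]
Two further integers, $M$ and $r$, are chosen below.

\emph{Coding:} Each node $i$ privately draws a uniform key $K_i\in[M]$. There are $T$ rounds. For $t\in[T+1]$, the \emph{label} $\ell_{i,t}$ of node $i$ consists of the name $i$, the key $K_i$, the message bit if $i=u$, and all outputs of node $i$ in rounds $1,\ldots,t-1$. Let $\calL_t$ be the finite set of all strings of this format, over all nodes, and let $i(\ell)$ be the node named in $\ell$. Let $E_t=\{\ell_{i,t}:i\in\calV\}$ be the set of actual labels. Deleting the outputs of round $t$ from $\ell\in\calL_{t+1}$ gives its parent $\pi(\ell)\in\calL_t$.

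The channel uses of round $t$ are indexed by
\[
\Omega_t=[r]\times\prod_{\ell\in\calL_t}\calX_{i(\ell)} .
\]
Thus $\calL_1,\Omega_1,\calL_2,\ldots$ are defined in this order. Let $X_\ell(\omega)$ be coordinate $\ell$ of $\omega\in\Omega_t$. A node with label $\ell$ transmits $X_\ell(\omega)$ at channel use $\omega$.

We view $\Omega_t$ as a probability space with the uniform measure, and write $\av{f}$ for the mean of a function on it. The coordinates $X_\ell$ are independent and uniform. The states in round $t$ form a function $S_t$ on $\Omega_t$. Every $\ell\in\calL_{t+1}$, actual or not, records outputs for round $t$, and these form a function $Y_\ell$ on $\Omega_t$. A \emph{pattern} on $D\subseteq\calL_{t+1}$ is a function $\prod_{\ell\in D'}\ind{Y_\ell=y_\ell}$, where $D'\subseteq D$ may be empty. There are at most $(|\calY|+1)^{|D|}$ patterns on $D$.

Identify each $\calX_i$ with a cyclic group. A \emph{character} on $\Omega_t$ is a product $\chi=\prod_\ell\chi_\ell(X_\ell)$ of group characters. Its \emph{support} is the set of $\ell$ with $\chi_\ell\not\equiv1$, and its \emph{degree} is the size of its support. There are $|\Omega_t|/r$ characters, and they are orthonormal.

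\emph{Lists:} Node $v$ computes lists $D_t\subseteq\calL_t$ backward in time. It starts from $D_{T+1}=\{\ell_{v,T+1}\}$. The list $D_t$ is the union of $\pi(D_{t+1})$ and the supports of all characters $\chi$ of degree at most $2m$ such that
\begin{equation}\label{eq:D}
|\av{g\chi}|\ge\eps\quad\text{for some pattern $g$ on $D_{t+1}$}.
\end{equation}
These lists depend only on the final label of $v$.

For the analysis we define lists $J_t\subseteq\calL_t$ of the labels that the adversary may be counterfeiting. Let $J_{T+1}=\emptyset$. The list $J_t$ is the union of $\pi(J_{t+1})$ and the supports of all characters $\chi$ of degree at most $3m$ such that
\begin{equation}\label{eq:J}
|\av{g\,\ind{S_t=s}\,\chi}|\ge\eta\quad\text{for some pattern $g$ on $J_{t+1}$ and some $s\in\calS$}.
\end{equation}
These lists depend only on the state sequence. By Bessel's inequality, each pair $(g,s)$ contributes at most $\eta^{-2}$ characters. Hence $|J_t|\le j_t$, where
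\[
j_{T+1}=0,\qquad j_t=j_{t+1}+3m|\calS|\,\eta^{-2}(|\calY|+1)^{j_{t+1}} .
\]
The numbers $j_t$ depend on neither $M$ nor $r$.

\emph{Good executions:} An \emph{execution} specifies the bit, $\theta$, the state sequence, the keys, and all outputs. Write $X$ and $Y$ for the actual input and output vectors in round $t$, as functions on $\Omega_t$. The execution is \emph{good} if it has the following properties.
\begin{itemize}
\item[(G1)] No label $\ell\in\bigcup_tJ_t$ contains the actual key $K_{i(\ell)}$ as its key.
\item[(G2)] For every $t\in[T]$, pattern $g$ on $J_{t+1}$, character $\chi$, set $I\subseteq\calV$, and value $y_I$,
\[
\big|\big\langle g\chi\cdot\big(\ind{Y_I=y_I}-p_\theta(y_I|X,S_t)\big)\big\rangle\big|\le\eps/2 .
\]
\end{itemize}
Fix the bit and the states, and hence the lists $J_t$ and all patterns on them. Then (G1) fails with probability at most $\sum_tj_t/M$. Given the keys and the earlier rounds, the mean in (G2) is an average of $|\Omega_t|$ independent terms with mean zero and modulus at most one. By Chebyshev's inequality, it violates the bound with probability at most $4/(\eps^2|\Omega_t|)$. So (G2) fails with probability at most
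\[
\sum_{t=1}^T\frac{4\cdot2^m|\calY|\,(|\calY|+1)^{j_{t+1}}}{\eps^2r}.
\]
Choose $M$ and $r$ so that the execution is good with probability at least $9/10$.

\emph{Decoding:} Node $v$ declares 1 if its final label occurs in some good execution with bit 1, and declares 0 otherwise. It remains to prove that good executions with different bits cannot give $v$ the same final label.

\emph{Step 1 (contents of the lists):} In a good execution,
\begin{equation}\label{eq:contain}
D_t\subseteq J_t\cup E_t\qquad\text{for all }t\in[T+1].
\end{equation}
This is clear for $t=T+1$. Assume it for $t+1$. Then $\pi(D_{t+1})\subseteq J_t\cup E_t$. Now let $\chi$ have degree at most $2m$ and satisfy \eqref{eq:D}. The pattern in \eqref{eq:D} factors as $g\,\ind{Y_I=y_I}$, with $g$ a pattern on $J_{t+1}$. By (G2),
\[
|\av{g\chi\,p_\theta(y_I|X,S_t)}|\ge\eps/2 .
\]
Expand $p_\theta(y_I|X,S_t)=\sum_{s,\psi}c_{s,\psi}\ind{S_t=s}\,\psi$, where $\psi$ runs over the $a$ characters supported in $E_t$ and $|c_{s,\psi}|\le1$. For some $s$ and $\psi$ we obtain $|\av{g\,\ind{S_t=s}\,\chi\psi}|\ge\eta$. The character $\chi\psi$ has degree at most $3m$, so its support lies in $J_t$. Thus the support of $\chi$ lies in $J_t\cup E_t$, which proves \eqref{eq:contain}.

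\emph{Step 2 (choice of a round and a cut):} Suppose that two good executions, with bits 0 and 1, give $v$ the same final label. Mark their quantities with superscripts 0 and 1, and call their compound states $\theta_0$ and $\theta_1$. They have the same lists $D_t$. Let
\[
U^b_t=\{i\in\calV:\ell^b_{i,t}\in D_t\}.
\]
We have $U^b_{T+1}=\{v\}$, and $U^b_{t+1}\subseteq U^b_t$ because $\pi(D_{t+1})\subseteq D_t$. The sum $|U^0_t|+|U^1_t|$ lies between 2 and $2m$, so it changes at most $2m-2<T$ times. Fix $t\in[T]$ with $U^b_t=U^b_{t+1}=:U^b$ for both $b$, and define
\[
A=\{i\in U^0\cup U^1:K^0_i=K^1_i\},\qquad B_b=U^b\setminus A .
\]

Let $i\in A$, say $i\in U^0$. By \eqref{eq:contain}, $\ell^0_{i,t+1}\in J^1_{t+1}\cup E^1_{t+1}$. This label has key $K^1_i$, so (G1) excludes it from $J^1_{t+1}$. Hence $\ell^0_{i,t+1}=\ell^1_{i,t+1}$, and so $i\in U^1$ as well. The case $i\in U^1$ is symmetric. Thus $U^b=A\cup B_b$, and the nodes of $A$ have the same inputs and outputs in round $t$ of both executions. Clearly $v\in A$. Also $u\notin A$, since the two labels of $u$ contain different bits.

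Let $i\in B_1$. Then $K^1_i\ne K^0_i$, so no label of $i$ in execution 1 is an actual label in execution 0. Since $\ell^1_{i,t+1}\in D_{t+1}$, \eqref{eq:contain} gives
\begin{equation}\label{eq:fake}
\ell^1_{i,t}\notin E^0_t\quad\text{and}\quad\ell^1_{i,t+1}\in J^0_{t+1}\qquad\text{for all }i\in B_1 .
\end{equation}

\emph{Step 3 (approximate symmetrization):} Let $(X,Y,S)$ and $(X',Y',S')$ be the inputs, outputs, and states in round $t$ of executions 0 and 1. All probabilities from here on refer to the uniform measure on $\Omega_t$. Define
\begin{align*}
\sigma_0(s,y'_{B_1}|x'_{B_1})&=\Pr(S=s,\,Y'_{B_1}=y'_{B_1}\mid X'_{B_1}=x'_{B_1}),\\
\sigma_1(s,y_{B_0}|x_{B_0})&=\Pr(S'=s,\,Y_{B_0}=y_{B_0}\mid X_{B_0}=x_{B_0}).
\end{align*}
Fix $x,x',y,y'$ with $x_A=x'_A$ and $y_A=y'_A$, and put
\[
\Phi=\Pr(Y_{U^0}=y_{U^0},\,Y'_{U^1}=y'_{U^1}\mid X_{U^0}=x_{U^0},\,X'_{U^1}=x'_{U^1}).
\]
We show that the left side of \eqref{eq:sym} is within $2a^2\eps$ of $\Phi$.

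By \eqref{eq:fake}, the entries of $(X,X'_{B_1})$ are distinct coordinates of $\Omega_t$. They are indexed by a set $\Lambda$ of at most $2m$ labels, and at most $a^2$ characters are supported in $\Lambda$. For any $\Lambda'\subseteq\Lambda$ and any function $f$,
\begin{equation}\label{eq:fourier}
\bbE[f\mid (X_\ell)_{\ell\in\Lambda'}]=\sum_{\chi\text{ supported in }\Lambda'}\av{f\chi}\,\overline{\chi}.
\end{equation}
Below, conditional expectations are evaluated at $(x,x'_{B_1})$. Let
\[
g=\ind{Y'_{B_1}=y'_{B_1}},\qquad h=\ind{Y_{U^0}=y_{U^0}} .
\]
Since $X_A=X'_A$ and $Y_A=Y'_A$, we have $\Phi=\bbE[gh\mid X_{U^0},X'_{B_1}]$.

First, $gh$ is a pattern on $D_{t+1}$, because $U^b=U^b_{t+1}$. For $i\notin U^0$ the label $\ell^0_{i,t}$ is not in $D_t$, because $U^0=U^0_t$. By \eqref{eq:D}, $|\av{gh\chi}|<\eps$ whenever the support of $\chi$ lies in $\Lambda$ and contains such a label. So \eqref{eq:fourier} gives
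\begin{equation}\label{eq:est1}
\big|\Phi-\bbE[gh\mid X,X'_{B_1}]\big|\le a^2\eps .
\end{equation}
Second, $g$ is a pattern on $J^0_{t+1}$ by \eqref{eq:fake}. So (G2) and \eqref{eq:fourier} give
\begin{equation}\label{eq:est2}
\Big|\bbE[gh\mid X,X'_{B_1}]-\sum_sp_{\theta_0}(y_{U^0}|x,s)\,\bbE[g\,\ind{S=s}\mid X,X'_{B_1}]\Big|\le\frac{a^2\eps}{2}.
\end{equation}
Third, $J^0_t$ is disjoint from $E^0_t$ by (G1). By \eqref{eq:J}, $|\av{g\,\ind{S=s}\,\chi}|<\eta$ whenever the support of $\chi$ lies in $\Lambda$ and meets $E^0_t$. So for each $s$,
\begin{equation}\label{eq:est3}
\big|\bbE[g\,\ind{S=s}\mid X,X'_{B_1}]-\sigma_0(s,y'_{B_1}|x'_{B_1})\big|\le a^2\eta .
\end{equation}
Since $|\calS|\eta\le\eps/2$, the bounds \eqref{eq:est1}--\eqref{eq:est3} place the left side of \eqref{eq:sym} within $2a^2\eps$ of $\Phi$.

The definition of $\Phi$ is symmetric in the two executions, so the right side is also within $2a^2\eps$ of $\Phi$. The two sides thus differ by at most $4a^2\eps<\gamma$ at every argument. As $A$ separates $u$ from $v$, this contradicts the choice of $\gamma$.
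\end{IEEEproof}

This solution is extremely long. Its length depends only on the network, however, so it costs no rate when used in the preamble of Lemma~\ref{lem:shared}.

\subsection{Positive Rate in Both Directions}

Call $D\subseteq\calV$ a \emph{null cut} if, for some $\theta$ and some distribution $q$ on $\calS$, the law $\sum_sq(s)p_\theta(y_D|x,s)$ depends on $x$ only through $x_D$. With i.i.d.\ states drawn from $q$, no information enters $D$, whether or not randomness is shared. Every null cut is symmetrizable, with $B_0=B_1=\emptyset$.

\begin{lemma}\label{lem:null}
(a) If \eqref{eq:sym} holds, then $A\cup B_b$ and $B_b$ are null cuts for $b=0,1$. (b) No live link enters a null cut from outside.
\end{lemma}
\begin{IEEEproof}
For (a), fix $x'$ outside $A$, and let $q$ be the state marginal of $\sigma_0(\cdot|x'_{B_1})$. Sum \eqref{eq:sym} over $y'_{B_1}$. The left side becomes $\sum_sq(s)p_{\theta_0}(y_{A\cup B_0}|x,s)$, and the right side depends on $x$ only through $x_{A\cup B_0}$. After a further sum over $y_A$, the right side is $\sum_s\sigma_1(s,y_{B_0}|x_{B_0})$, which depends on $x$ only through $x_{B_0}$. The case $b=1$ is symmetric.

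For (b), the marginal law of the output of an entering link is a channel in its family $\calW$ that ignores its input. So the link is dead.
\end{IEEEproof}

\begin{corollary}\label{cor:twoway}
Both $u\talk v$ and $v\talk u$ hold if and only if no null cut contains exactly one of $u$ and $v$. If $\emptyset$ and $\calV$ are the only null cuts, then randomness shared by all nodes does not enlarge $\scR(\calN)$.
\end{corollary}
\begin{IEEEproof}
Null cuts are symmetrizable, which gives necessity. Conversely, suppose a symmetrizable cut $A$ separates $u$ from $v$. If $u\in B_0$, then the null cut $B_0$ contains $u$ but not $v$. Otherwise the null cut $A\cup B_0$ contains $v$ but not $u$. The same argument applies with $u$ and $v$ exchanged. Now use Theorem~\ref{thm:positive}, and Lemma~\ref{lem:shared} for the last claim.
\end{IEEEproof}

\subsection{Positive Rate for Networks of Independent Links}

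Suppose now that the network law is a product of links. Let $G$ be the directed graph of live links, and let $\Anc(v)$ consist of $v$ and all nodes with a path to $v$ in $G$. An \emph{admissible walk} to $v$ is a walk that ends at $v$, stays within $\Anc(v)$, and at each step follows either a non-symmetrizable link forward or a live link backward.

\begin{theorem}\label{thm:graph}
In a network of independent links, $u\talk v$ if and only if there is an admissible walk from $u$ to $v$.
\end{theorem}
\begin{IEEEproof}
Suppose the walk exists, and let $A\ni v$ satisfy \eqref{eq:sym}. By Lemma~\ref{lem:null}, $\Anc(v)\subseteq A\cup B_b$ for both $b$. If $u\notin A$, then some step goes from $i\notin A$ to $j\in A$, and $i\in B_0\cap B_1$. The step cannot be backward, since a live link from $j$ to $i$ would enter the null cut $B_0$. So it follows a non-symmetrizable link from $i$ to $j$. In \eqref{eq:sym}, fix all inputs and sum out all outputs except those of this link. The result is \eqref{eq:linksym}, a contradiction. Hence $u\in A$ for every such $A$, and $u\talk v$ by Theorem~\ref{thm:positive}.

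Conversely, let $A$ be the set of nodes with an admissible walk to $v$, and let $B_0=B_1=B=\Anc(v)\setminus A$. It suffices to satisfy \eqref{eq:sym}. We choose the states and kernels link by link, so that both sides factor over the links that end in $\Anc(v)$.

For a dead link, use states that make its output independent of its input. If it ends in $B$, draw the counterfeit output independently from the same law. A live link that ends in $\Anc(v)$ also starts there. If it lies within $A$ or within $B$, use the same fixed states on both sides. In the latter case, obtain the counterfeit output by passing the counterfeit input through the same channel. No live link runs from $A$ to $B$, since a backward step would put its end in $A$. Finally, a link from $B$ to $A$ is symmetrizable by the definition of $A$, and we use \eqref{eq:linksym}. Each link contributes the same factor to both sides.
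\end{IEEEproof}

\section{Channel Equivalence}\label{sec:equiv}

We return to a link $\calC$ from node 1 to node 2 with an arbitrary remainder.

\begin{theorem}\label{thm:equiv}
Let $\calC$ be live.
\begin{enumerate}
\item If no null cut separates 2 from 1, then $\scR(\calN)=\scR(\calN^{\uC})$.
\item If a symmetrizable cut separates 1 from 2, then $\scR(\calN)\ne\scR(\calN^R)$ for every $R>0$.
\item In all other cases, $\scR(\calN^{\lC})\subseteq\scR(\calN)\subseteq\scR(\calN^{\uC})$. The first inclusion is an equality if $\calC$ is an AVC, or if $\calN$ is a network of independent links.
\end{enumerate}
\end{theorem}

Since $\lC=\uC=C_r$ for an AVC, the theorem has the following immediate consequence. When the remainder has no compound state, it also follows from Theorem~\ref{thm:positive} together with \cite[Theorem~19]{KK}.

\begin{corollary}\label{cor:avc}
An AVC with $C_r>0$ is equivalent to some bit-pipe of positive rate if and only if no symmetrizable cut separates node 1 from node 2. In that case it is equivalent to the bit-pipe of rate $C_r$.
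\end{corollary}

We prove the theorem through three lemmas.

\begin{lemma}\label{lem:lower}
Let $\calC$ be live. If $1\talk2$, then $\scR(\calN^{\lC})\subseteq\scR(\calN)$. If also $2\talk1$, then $\scR(\calN^{\uC})\subseteq\scR(\calN)$.
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:stack} and \eqref{eq:continuity}, it suffices to emulate a pipe of any rate $R<\lC$ or $R<\uC$, respectively. Fix a small $\delta>0$. For each batch, draw a fresh shared codebook of at most $2^{kR}$ words of length $k$, i.i.d.\ from a distribution $P$. Node 2 looks for a unique codeword whose empirical mutual information with the output is at least $R+\delta$. If there is no unique one, it declares an erasure.

By the method of types \cite{CK11}, some wrong codeword passes this test with probability at most $(k+1)^{|\calX||\calY|}2^{-k\delta}$. By Chebyshev's inequality, the joint type of the true codeword and the output is within $o(1)$ of $P\times W$ with probability $1-o(1)$, uniformly in the states. Here $W\in\calW_\theta$ is the average channel along the state sequence. Decoding therefore succeeds with probability $1-o(1)$ whenever
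\begin{equation}\label{eq:works}
\min_{W\in\calW_\theta}I(P,W)>R+\delta .
\end{equation}

If $R+\delta<\lC$, one $P$ satisfies \eqref{eq:works} for all $\theta$, and we have an emulation with $c=0$. If $R+\delta<\uC$, each $\theta$ has a distribution $P_\theta$ satisfying \eqref{eq:works}. The two nodes go through these distributions in a fixed order, moving to the next after each erasure. After every batch, node 2 reports whether it erased, using $o(k)$ channel uses and the fact that $2\talk1$. With probability $1-o(1)$, all reports arrive, no batch is decoded wrongly, and no erasure occurs once the true $\theta$ is reached. This is an emulation with $c=|\Theta|-1$.
\end{IEEEproof}

For the opposite inclusions we use a form of the reverse Shannon theorem \cite{BSST02}. The Appendix gives the standard rejection sampling proof.

\begin{lemma}\label{lem:simulate}
Fix a DMC $W$ and $\delta>0$. With shared randomness, a sequence $x^k$ of type $P$ can be encoded into at most $k(I(P,W)+\delta)$ bits, from which a decoder produces an output within total variation $o(1)$ of $W^k(\cdot|x^k)$. The bound is uniform in $x^k$ as $k\to\infty$.
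\end{lemma}

The first part of the next lemma extends \cite[Theorem~17]{KK} by the same argument.

\begin{lemma}\label{lem:upper}
Let $\calC$ be live. Then $\scR(\calN)\subseteq\scR(\calN^{\uC})$. If $\calN$ is a network of independent links and $2\notin\Anc(1)$, then $\scR(\calN)\subseteq\scR(\calN^{\lC})$.
\end{lemma}
\begin{IEEEproof}
The adversary can use i.i.d.\ states to turn $\calC$ into a DMC of capacity $\uC$. So $\scR(\calN)\subseteq\scR(\calN')$, where $\calN'$ has this DMC as its link. By Lemma~\ref{lem:simulate} and a maximal coupling in each batch, $\calN^R$ emulates the DMC with $c=0$ for every $R>\uC$. Lemma~\ref{lem:stack} and \eqref{eq:continuity} give the first claim.

For the second, let $R=\lC+3\delta$. By uniform continuity, there is a finite set $\calW'\subseteq\calW$ with $\min_{W\in\calW'}I(P,W)\le\lC+\delta$ for all $P$. Take a solution for $\calN$ with length $n$ and error at most $\lambda$. We ignore the dead links and let their receivers generate the outputs privately, which reproduces an admissible attack on those links. No remaining link enters $\Anc(1)$.

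Run $L$ copies of the solution on $\calN^R$ in $L+2$ blocks of length $n$. The nodes of $\Anc(1)$ run copy $j$ in block $j$, and the other nodes store what they receive from them. Node 1 then knows its whole input $x^n$ to $\calC$, with type $P$. It picks $W(x^n)\in\calW'$ with $I(P,W(x^n))\le\lC+\delta$. In block $j+1$ it uses the pipe to name this channel and to simulate it on $x^n$, by Lemmas~\ref{lem:shared} and~\ref{lem:simulate}. In block $j+2$ the nodes outside $\Anc(1)$ run copy $j$, reading the stored and simulated symbols at the proper times.

Suppose a fixed $W\in\calW'$ were simulated exactly. Since the links are independent, each copy would have the law $\Pr_W$ of the original solution under an admissible attack. Nothing in $\Anc(1)$ depends on $W$. With the actual choice of channel, the error of a copy is therefore at most
\[
\sum_{W\in\calW'}\Pr\nolimits_W\big(\text{error},\ W(X^n)=W\big)+o(1)\le|\calW'|\lambda+o(1).
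\]
For fixed $L$, the total error vanishes as $n\to\infty$ and $\lambda\to0$, and the rates shrink by the factor $L/(L+2)$. Let $L\to\infty$ and $\delta\to0$, and use \eqref{eq:continuity}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:equiv}]
By Lemma~\ref{lem:null}(b), no null cut separates 1 from 2. In case 1, Corollary~\ref{cor:twoway} then gives $1\talk2$ and $2\talk1$, and Lemmas~\ref{lem:lower} and~\ref{lem:upper} apply. In case 2, Theorem~\ref{thm:positive} shows that the rate from 1 to 2 is zero throughout $\scR(\calN)$, whereas it can be $R$ in $\scR(\calN^R)$.

In case 3, Theorem~\ref{thm:positive} gives $1\talk2$, so the two lemmas give the inclusions. For an AVC their ends coincide. For independent links, some null cut contains 1 but not 2, so $2\notin\Anc(1)$ by Lemma~\ref{lem:null}(b). The second part of Lemma~\ref{lem:upper} gives equality.
\end{IEEEproof}

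\begin{corollary}\label{cor:links}
In a network of independent links, a live link from $i$ to $j$ is equivalent to
\begin{enumerate}
\item the bit-pipe of rate $\uC$, if it lies on a directed cycle of $G$;
\item the bit-pipe of rate $\lC$, if it lies on no such cycle and there is an admissible walk from $i$ to $j$;
\item no bit-pipe of positive rate, otherwise.
\end{enumerate}
All dead links and all links of the first two kinds can be replaced simultaneously. In particular, if $G$ is strongly connected, the network is equivalent to a network of bit-pipes.
\end{corollary}
\begin{IEEEproof}
Following a directed cycle backward gives an admissible walk between any two of its nodes. The three cases now follow from Theorem~\ref{thm:graph} and Lemmas~\ref{lem:lower} and~\ref{lem:upper}. The hypotheses of these lemmas involve only $G$ and the relation $\talk$. Neither changes when a link is replaced by its equivalent pipe, so we may replace the links one after another.
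\end{IEEEproof}

\section{Example Networks}\label{sec:examples}

The first two examples use the adder AVC $Y=X+S$, with $X,S\in\{0,1\}$ and integer addition. It is symmetrizable and has $C_r=1/2$.

\emph{Two opposite AVCs:} Join two nodes by an adder AVC in each direction. The test of \cite[Theorem~11]{KK} finds no pair of distinct nodes with positive rate, since it has no non-symmetrizable channel to start from. By Corollary~\ref{cor:links}, the capacity region is $[0,1/2]^2$. This also sharpens the edge removal example of \cite{KK}, where the deleted edge has small positive capacity. Here, deleting a link of capacity zero reduces the region to the origin.

\emph{An acyclic network:} Take adder AVCs from 1 to 2 and from 3 to 1, and a noiseless binary link from 3 to 2. The link from 1 to 2 has no feedback path and no parallel path. By Theorem~\ref{thm:graph}, no other node can send to node 1 at positive rate. Yet $1,3,2$ is an admissible walk, so the link is equivalent to a pipe of rate $1/2$.

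\emph{Unequal counterfeit sets:} Definition~\ref{def:sym} cannot be restricted to $B_0=B_1$, even when $|\Theta|=1$. Take nodes $u,v$ and relays $\alpha,\beta$, all with binary inputs. The state $(j,z)\in\{\alpha,\beta\}\times\{0,1\}$ attacks relay $j$. Node $v$ observes $(X_\alpha,X_\beta)$ with component $j$ overwritten by $z$. Both relays observe $X_u$. Relay $j$ also observes $X_v$, while the other relay sees an erasure in its place. Node $u$ observes nothing.

The cut $A=\{v\}$ is symmetrizable with $B_0=\{u,\alpha\}$ and $B_1=\{u,\beta\}$. Indeed, let $\sigma_0$ set $s=(\beta,x'_\beta)$ and $y'_\beta=(x'_u,\text{erasure})$, and let $\sigma_1$ set $s=(\alpha,x_\alpha)$ and $y_\alpha=(x_u,\text{erasure})$.

Now suppose \eqref{eq:sym} holds with $B_0=B_1=B$ for a cut $A$ that separates $u$ from $v$. No relay lies in $A$, since it would observe $x_u$ on the left and $x'_u$ on the right. By the proof of Lemma~\ref{lem:null}, $B$ and $A\cup B$ are null under every state distribution produced by $\sigma_0$ or $\sigma_1$. So a relay in $B$ is never attacked, or it would hear $v$. A relay outside $B$ is always attacked, or $v$ would hear it. Hence exactly one relay $j$ lies in $B$. Node $v$ then observes $x_j$ on the left and $x'_j$ on the right, a contradiction.

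\emph{Feedback in only some states:} Neither bound in case 3 of Theorem~\ref{thm:equiv} can be improved for a general remainder. Take two nodes, and let $\calC$ be a CC with $0<\lC<\uC$. The remainder has two compound states, and its outputs reveal the state to both nodes. In the first state it provides only a forward channel of capacity $C_0$. In the second it provides only a noiseless backward link.

The forward capacity of $\calN$ is $\lC+C_0$ in the first state and $\uC$ in the second, hence $\min\{\lC+C_0,\uC\}$ overall. The forward capacity of $\calN^R$ is $R$, and the backward capacity is zero in both networks. As $C_0$ varies, the equivalent rate takes every value in $[\lC,\uC]$. This example also shows that the second case of \cite[Theorem~12]{KK}, which assigns the rate $\lC$ whenever feedback fails in some state, needs a further hypothesis on the remainder. Independence of the links is one such hypothesis, by Corollary~\ref{cor:links}.

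\section{Conclusion}\label{sec:conclusion}

We have shown that symmetrizable cuts are the only obstruction to positive rate in a finite network with a blind adversary and private randomness. They are likewise the only obstruction to replacing a live AVC by a bit-pipe at its random coding capacity. For independent links, both questions reduce to walks in a graph. A link that crosses a symmetrizable cut may still be useful, as \cite[Proposition~21]{KK} shows, and we have not determined the capacity region in that case. It also remains open whether much shorter codes can replace those of Lemma~\ref{lem:achieve}, and what the exact condition is when nodes have no private randomness.

\appendices
\section{Proof of Lemma~\ref{lem:simulate}}

The encoder first sends the type $P$, using $O(\log k)$ bits. Let $Q$ be the output distribution of $W$ under $P$, and put $I=I(P,W)$, $\tau=2^{k(I+\delta/3)}$, and $\rho(y^k)=W^k(y^k|x^k)/Q^k(y^k)$. Under $W^k(\cdot|x^k)$, the variable $\log\rho$ is a sum of $k$ independent terms with total mean $kI$. Each term lies between $\log w_{\min}$ and $\log k$, where $w_{\min}$ is the least positive entry of $W$. By Chebyshev's inequality, $\rho\le\tau$ with probability $1-o(1)$, uniformly in $x^k$.

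The shared randomness supplies $\lceil2^{k(I+2\delta/3)}\rceil$ independent samples from $Q^k$. The encoder accepts each sample with probability $(\rho/\tau)\ind{\rho\le\tau}$ and sends the index of the first one accepted. Each sample is accepted with probability $(1-o(1))/\tau$, so some sample is accepted with probability $1-o(1)$. That sample has the law $W^k(\cdot|x^k)$ conditioned on $\rho\le\tau$, which is within total variation $o(1)$ of $W^k(\cdot|x^k)$. For large $k$, at most $k(I+\delta)$ bits are sent.

\end{document}
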